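\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{\bf\large Uniqueness and global stability of the coexistence steady state\\ in the unstirred chemostat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two species with distinct Monod kinetics in the one-dimensional unstirred chemostat, the coexistence steady state is shown to be unique and globally stable whenever it exists, and two invasion numbers decide the outcome of competition in all cases. The proof, which also covers the gradostat with any number of vessels, uses a Lyapunov functional weighted by the steady state and a one-crossing property of the nutrient. In every dimension $n\ge2$ uniqueness is shown to fail.
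\end{abstract}

\section{Introduction}
We consider two microbial species that compete for one nutrient in an unstirred reactor:
\begin{equation}\label{model}
\begin{cases}
S_t=\cL S-f_1(S)u-f_2(S)v, & 0<x<1,\ t>0,\\
u_t=\cL u+f_1(S)u,\quad v_t=\cL v+f_2(S)v, & 0<x<1,\ t>0,\\
\cB_0S=S^{\rm in},\quad \cB_1S=0,\quad \cB_ju=\cB_jv=0\ \ (j=0,1), & t>0,
\end{cases}
\end{equation}
where
\[
\cL\phi=d(x)\phi_{xx}-q(x)\phi_x,\qquad \cB_0\phi=-\phi_x(0)+\gamma_0\phi(0),\qquad \cB_1\phi=\phi_x(1)+\gamma_1\phi(1).
\]
The nutrient $S$ is supplied at $x=0$, and $u,v$ are the population densities, scaled by their yields. Throughout, $d,q\in C^\alpha([0,1])$, $d>0$, $S^{\rm in}>0$, $\gamma_0,\gamma_1\ge0$ and $\gamma_0+\gamma_1>0$. The usual growth rates are the Monod functions
\begin{equation}\label{monod}
f_i(s)=\frac{m_is}{a_i+s},\qquad m_i,a_i>0.
\end{equation}
Constant $d$ and $q=\gamma_0=0$ give the unstirred chemostat of So and Waltman \cite{SoW} and Hsu and Waltman \cite{HW}. Constant $d,q>0$ with $\gamma_0=q/d$ and $\gamma_1=0$ give the flow reactor \cite{BDJS} with equal diffusion rates and no cell death.

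In the well-stirred chemostat, generically at most one species survives \cite{Hsu}. In \eqref{model} both can survive: there is a \emph{coexistence state}, that is, a steady state with $u,v>0$, when each species can invade the other \cite{HW,SW}. Whether this state is unique and globally stable was left open in \cite{HW} and in the monograph \cite{SW}. Later work treated nearly equal diffusion rates \cite{HSW}, global bifurcation in several dimensions \cite{Wu}, and the dependence on the diffusion rate \cite{SWZ}. To our knowledge, uniqueness has been obtained only in perturbative regimes, such as near a bifurcation point \cite{NW} or for two similar species \cite{NLW}. The same question arises for the gradostat, a chain of stirred vessels. It was settled for two vessels in \cite{JSTW} and left open for longer chains in \cite{STW}. Hofbauer and So \cite{HS} found unstable coexistence equilibria in a wider class of gradostats, so monotonicity of the dynamics alone cannot answer it.

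We assume that
\begin{itemize}
\item[(F1)] $f_i\in C^2([0,\infty))$, $f_i(0)=0$ and $f_i'>0$;
\item[(F2)] $f_1'/f_2'$ is monotone, and $f_1-f_2$ has at most one positive zero.
\end{itemize}
Any two distinct Monod functions satisfy (F1) and (F2). Put $p(x)=\exp(-\int_0^xq/d)$ and
\[
\av{\phi}=\int_0^1\phi\,\frac{p}{d}\,{\rm d}x,\qquad
\cE(\phi,\psi)=\int_0^1p\,\phi'\psi'\,{\rm d}x+\sum_{j=0,1}\gamma_jp(j)\phi(j)\psi(j).
\]
The reproduction number of species $i$ in a nutrient profile $S>0$ is
\begin{equation}\label{R}
R_i(S)=\sup_{0\ne\phi\in H^1}\frac{\av{f_i(S)\phi^2}}{\cE(\phi,\phi)}.
\end{equation}
A nonnegative steady state $(S,u,v)$ is \emph{saturated} if $R_1(S)\le1$ and $R_2(S)\le1$. Let $z>0$ solve $\cL z=0$, $\cB_0z=S^{\rm in}$, $\cB_1z=0$. Let $\theta_i$ be the steady density of species $i$ living alone, with $\theta_i=0$ if it is washed out (see Section \ref{s1}). The invasion numbers are
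\[
\cR_1=R_1(z-\theta_2),\qquad \cR_2=R_2(z-\theta_1).
\]
The following theorem determines the outcome of competition for all parameter values.

\begin{theorem}\label{T1}
Assume {\rm(F1)} and {\rm(F2)}.
\begin{enumerate}
\item[{\rm(i)}] Problem \eqref{model} has exactly one saturated steady state $(S_*,u_*,v_*)$.
\item[{\rm(ii)}] Every solution with continuous nonnegative initial data and $u(\cdot,0),v(\cdot,0)\not\equiv0$ converges to $(S_*,u_*,v_*)$ uniformly as $t\to\infty$.
\item[{\rm(iii)}] If $\cR_2\le1$, then $(u_*,v_*)=(\theta_1,0)$. If $\cR_1\le1$, then $(u_*,v_*)=(0,\theta_2)$. These cases overlap only when $\theta_1=\theta_2=0$. A coexistence state exists if and only if $\cR_1>1$ and $\cR_2>1$. It is then unique, equal to $(S_*,u_*,v_*)$, and linearly stable.
\end{enumerate}
\end{theorem}

In particular bistability never occurs, and the window of coexistence never closes.

\begin{corollary}\label{C1}
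In \eqref{monod}, fix $a_1\ne a_2$, and fix $m_1$ with $R_1(z)>1$. There are numbers $0<\underline m<\overline m<\infty$ such that $u$ excludes $v$ for $m_2\le\underline m$, a unique coexistence state attracts all positive solutions for $\underline m<m_2<\overline m$, and $v$ excludes $u$ for $m_2\ge\overline m$.
\end{corollary}

For a chain of $J$ vessels with volumes $V_k>0$, exchange rates $D_k$, loss rates $\ell_k\ge0$ and supply rates $\beta_k\ge0$, the model is
\begin{equation}\label{grad}
S'=\cL S+\beta/V-f_1(S)u-f_2(S)v,\qquad u'=\cL u+f_1(S)u,\qquad v'=\cL v+f_2(S)v
\end{equation}
in $\R^J$. Products are taken componentwise, $D_0=D_J=0$, and now
\[
(\cL\phi)_k=V_k^{-1}\big[D_{k-1}(\phi_{k-1}-\phi_k)+D_k(\phi_{k+1}-\phi_k)-\ell_k\phi_k\big].
\]
In this setting $z=(-\cL)^{-1}(\beta/V)$, $\av\phi=\sum_kV_k\phi_k$ and $\cE(\phi,\psi)=-\av{\phi\,\cL\psi}$.

\begin{theorem}\label{T2}
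Assume {\rm(F1)} and {\rm(F2)}. Let $J\ge2$, $D_1,\dots,D_{J-1}>0$, $\sum_k\ell_k>0$ and $\beta_1>0=\beta_2=\dots=\beta_J$. Then Theorem \ref{T1} and Corollary \ref{C1} hold for \eqref{grad}.
\end{theorem}

This includes the standard gradostat, in which the volumes are equal, the exchange rates are equal, and fluid leaves only at the two ends. Finally, the multidimensional unstirred chemostat \cite{Wu,NW} has the steady state problem
\begin{equation}\label{multi}
\begin{cases}
d\Delta S=f_1(S)u+f_2(S)v,\quad -d\Delta u=f_1(S)u,\quad -d\Delta v=f_2(S)v & \text{in }\Omega,\\
\partial_\nu S+\gamma(x)S=S^{\rm in}(x),\quad \partial_\nu u+\gamma(x)u=\partial_\nu v+\gamma(x)v=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here the answer is the opposite one.

\begin{theorem}\label{T3}
For every $n\ge2$ and $N\ge2$ there are a smooth bounded domain $\Omega\subset\R^n$, a constant $d>0$, smooth nonnegative functions $\gamma,S^{\rm in}\not\equiv0$ and Monod functions with $a_1\neq a_2$ for which \eqref{multi} has at least $2^N-2$ positive solutions.
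\end{theorem}

The proof of Theorem \ref{T1} resembles in outline that of Ni, Shi and Wang \cite{NSW1,NSW2}. Upper and lower solutions first confine the dynamics to an order interval. One then compares its two ends using the functional
\begin{equation}\label{G}
G=\av{u_*\int_{u_*}^{u}\frac{s-u_*}{s}\,{\rm d}s}+\eta\av{v_*\int_{v_*}^{v}\frac{s-v_*}{s}\,{\rm d}s},
\end{equation}
which for $q=0$ carries their weights $u_*/d$ and $v_*/d$. In \cite{NSW2} the constant $\eta$ makes a quadratic form definite at every point. That is impossible here, because both species feel only the sum $u+v$. We show instead that the relevant ratio of weights is monotone in $x$, and that the nutrient profiles at the two ends of the order interval cross at most once. Taking for $\eta$ the value of the ratio at the crossing point gives the required sign, with no smallness condition.

The crossing argument is a form of the classical variation diminishing property \cite{GK}. Nodal intervals were used for uniqueness in one-dimensional predator-prey systems in \cite{LP}; see the survey \cite{LM}. Theorem \ref{T1} is an analogue of the He--Ni theorem \cite{HN} for Lotka--Volterra competition. Theorem \ref{T3} combines an example in the spirit of \cite{HS} with thin channel domains as in \cite{HV,MM}.

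\section{Proof of main results}
We label the species so that $f_1'/f_2'$ is nondecreasing, and we set $f_i(s)=f_i'(0)s$ for $s<0$.

\subsection{Existence of positive solutions and steady states}\label{s1}
Since $\cL\phi=(d/p)(p\phi')'$, we have $\av{\phi\,\cL\psi}=-\cE(\phi,\psi)$ whenever $\cB_0\psi=\cB_1\psi=0$. All equations below carry these homogeneous boundary conditions, except those for the nutrient. We use two standard facts \cite{CC,HW}.

First, the supremum in \eqref{R} is attained at a function $\varphi>0$ on $[0,1]$ with $-\cL\varphi=R_i(S)^{-1}f_i(S)\varphi$, and no other eigenvalue has a positive eigenfunction. The principal eigenvalue of $\cL+f_i(S)$ has the sign of $R_i(S)-1$. In particular, every coexistence state is saturated.

Second, all nontrivial nonnegative solutions of
\begin{equation}\label{single}
\phi_t=\cL\phi+\phi f_i(z-\phi)
\end{equation}
converge uniformly to one steady state $\theta_i$. It is positive if $R_i(z)>1$, and zero otherwise.

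Solutions of \eqref{model} with nonnegative data stay nonnegative. The function $Z=S+u+v-z$ solves $Z_t=\cL Z$ with homogeneous boundary conditions, so it tends to zero uniformly. Hence solutions are global and bounded, and their orbits are precompact by parabolic regularity. We call a solution \emph{positive} if its data are as in Theorem \ref{T1}(ii); then $u,v>0$ on $[0,1]$ for $t>0$.

Setting $Z=0$ gives the reduced system
\begin{equation}\label{red}
u_t=\cL u+uf_1(z-u-v),\qquad v_t=\cL v+vf_2(z-u-v).
\end{equation}
Its semiflow $\Phi_t$ on nonnegative pairs preserves the competitive order
\[
(u,v)\preceq(\tilde u,\tilde v)\iff u\le\tilde u\ \text{ and }\ v\ge\tilde v.
\]
The limit set $\omega$ of the components $(u,v)$ of a solution of \eqref{model} consists of entire orbits of \eqref{red}, so $\Phi_t\omega=\omega$. Steady states of \eqref{model} have $Z=0$, and we identify them with steady states $E=(u,v)$ of \eqref{red}. The components of a solution of \eqref{red} are lower solutions of \eqref{single}. Therefore
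\begin{equation}\label{upper}
u\le\theta_1,\quad v\le\theta_2\qquad\text{on $\omega$ and at every nonnegative steady state.}
\end{equation}

\begin{lemma}\label{L1}
Let $(u,v)$ be a nonnegative steady state of \eqref{red}, and let $S=z-u-v$. Then each of $u,v$ is positive or identically zero, and $S$ is positive and nonincreasing. If $(u,v)\ne(0,0)$, then $S$ is strictly decreasing.
\end{lemma}
\begin{proof}
The first claim is the strong maximum principle. Next, $\cL S=cS$ with $c=uf_1(S)/S+vf_2(S)/S\ge0$, while $\cB_0S>0$ and $\cB_1S=0$. So $S>0$ by the maximum principle. Then $(pS')'\ge0$, strictly if $(u,v)\ne(0,0)$, and $S'(1)=-\gamma_1S(1)\le0$. This gives the monotonicity.
\end{proof}

\subsection{Estimates for limit sets and steady states}
The first estimate traps the dynamics between two saturated states.

\begin{lemma}\label{L2}
Let $\omega$ be the limit set of a positive solution, and let $\mathcal F$ be a finite, possibly empty, set of saturated steady states. There are saturated steady states $\underline E,\overline E$ such that $\underline E\preceq U\preceq\overline E$ for all $U\in\omega\cup\mathcal F$.
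\end{lemma}
\begin{proof}
We construct $\overline E$. The argument does not use (F2), so exchanging the species gives $\underline E$. If $\cR_2\le1$, then $(\theta_1,0)$ is saturated, and by \eqref{upper} we may take $\overline E=(\theta_1,0)$.

Suppose that $\cR_2>1$. Then $\cL\psi+f_2(z-\theta_1)\psi=\lambda\psi$ for some $\lambda>0$ and $0<\psi\le1$. Fix $\delta>0$ so small that
\begin{equation}\label{sub}
\cL(\ep\psi)+\ep\psi f_2(z-\theta_1-\delta-\ep\psi)\ge0\qquad\text{for all }0<\ep\le\delta.
\end{equation}
By \eqref{upper}, the given solution satisfies $S\ge z-\theta_1-\delta-v$ for all $t$ beyond some $T>0$. If $\ep\psi\le v(\cdot,T)$, then \eqref{sub} and comparison give $v\ge\ep\psi$ for $t\ge T$.

A steady state with $v\equiv0$ has $S\ge z-\theta_1$, so it is not saturated. Thus all members of $\mathcal F$ have $v>0$. For small $\ep$ we conclude that $U\preceq(\theta_1,\ep\psi)$ for all $U\in\omega\cup\mathcal F$.

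By \eqref{sub}, $(\theta_1,\ep\psi)$ is an upper solution of \eqref{red} for the order $\preceq$. Its orbit is bounded and decreases to a steady state $\overline E=(\bar u,\bar v)$ with $\bar v\ge\ep\psi$. Since $\Phi_t(\omega\cup\mathcal F)=\omega\cup\mathcal F$, we get $U\preceq\overline E$ on this set.

If $\bar u>0$, then $\overline E$ is a coexistence state and is saturated. If $\bar u\equiv0$, then $\bar v=\theta_2$, and \eqref{upper} gives $\omega=\{(0,\theta_2)\}$. Suppose that $\cR_1>1$ in this case. Let $\lambda_1>0$ and $\chi>0$ be the principal eigenpair of $\cL+f_1(z-\theta_2)$. Then $\av{\chi u}_t\ge\frac12\lambda_1\av{\chi u}>0$ for large $t$, which contradicts $u\to0$. So $\overline E$ is again saturated.
\end{proof}

Say that a function $\phi$ \emph{crosses downward} if there are no points $x<y$ with $\phi(x)<0<\phi(y)$. Equivalently, there is $x_0\in[0,1]$ such that $(x_0-x)\phi(x)\ge0$ for all $x$.

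For a steady state with nutrient profile $S_*$, let $\varphi_1,\varphi_2>0$ solve
\begin{equation}\label{phi}
-\cL\varphi_i=R_i(S_*)^{-1}f_i(S_*)\varphi_i.
\end{equation}
We take $\varphi_1=u_*$ if $u_*>0$, and $\varphi_2=v_*$ if $v_*>0$.

\begin{lemma}\label{L3}
Let $S$ and $S_*$ be the nutrient profiles of two nonnegative steady states, and put
\begin{equation}\label{g}
g_i=\int_0^1f_i'\big(S_*+\tau(S-S_*)\big)\,{\rm d}\tau>0.
\end{equation}
\begin{enumerate}
\item[{\rm(i)}] For all constants $k_1,k_2>0$, the function $k_1f_1(S)-k_2f_2(S)$ crosses downward.
\item[{\rm(ii)}] The ratios $g_1/g_2$ and $\varphi_1/\varphi_2$ are nonincreasing in $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\Psi=f_1\circ f_2^{-1}$ is convex, so the slope of a chord of $\Psi$ is nondecreasing in each endpoint. The ratio $f_1(S)/f_2(S)$ is the slope between $0$ and $f_2(S)$. The ratio $g_1/g_2$ is the slope between $f_2(S)$ and $f_2(S_*)$, read as the derivative when these agree. By Lemma \ref{L1}, both ratios are nonincreasing in $x$. This proves (i) and the first part of (ii).

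Let $W=p(\varphi_1'\varphi_2-\varphi_1\varphi_2')$ and $k_i=1/R_i(S_*)$. Then $W(0)=W(1)=0$ and
\[
W'=-\frac pd\,\big[k_1f_1(S_*)-k_2f_2(S_*)\big]\varphi_1\varphi_2.
\]
By (i), $W$ is first nonincreasing and then nondecreasing. Hence $W\le0$.
\end{proof}

\subsection{Global stability of the saturated steady state}
Fix a saturated steady state $E_*=(u_*,v_*)$, with $\varphi_i$ as in \eqref{phi}. Define
\[
G_1=\av{\varphi_1\int_{u_*}^{u}\frac{s-u_*}{s}\,{\rm d}s},\qquad
G_2=\av{\varphi_2\int_{v_*}^{v}\frac{s-v_*}{s}\,{\rm d}s}.
\]
If $E_*$ is a coexistence state, then $G_1+\eta G_2$ is the functional \eqref{G}. If $u_*\equiv0$, then $G_1=\av{\varphi_1u}$. The next lemma extends the computation of \cite{NSW1,NSW2} to these weights.

\begin{lemma}\label{L4}
Along any solution of \eqref{model} with $u>0$,
\begin{equation}\label{dG}
\frac{{\rm d}G_1}{{\rm d}t}\le\av{\varphi_1(u-u_*)\big(f_1(S)-f_1(S_*)\big)}.
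\end{equation}
At every saturated steady state $(S,u,v)$, the right side of \eqref{dG} is nonnegative. The same statements hold for $G_2$, with $\varphi_2,v,v_*,f_2$.
\end{lemma}
\begin{proof}
We have
\[
\frac{{\rm d}G_1}{{\rm d}t}=\av{\varphi_1\cL u}-\av{\frac{\varphi_1u_*}{u}\cL u}+\av{\varphi_1(u-u_*)f_1(S)}.
\]
By \eqref{phi} and $R_1(S_*)\le1$, the first term is at most $-\av{f_1(S_*)\varphi_1u}$. The second term vanishes if $u_*\equiv0$. Otherwise it equals
\begin{equation}\label{picone}
\cE(u_*^2/u,u)=\cE(u_*,u_*)-\int_0^1pu^2\big|(u_*/u)'\big|^2{\rm d}x\le\cE(u_*,u_*)=\av{f_1(S_*)u_*^2}.
\end{equation}
This proves \eqref{dG}.

At a steady state with $u>0$, the left side of \eqref{dG} is zero. If $u\equiv u_*\equiv0$, the right side is zero. If $u\equiv0<u_*$, the right side is $\cE(u_*,u_*)-\av{f_1(S)u_*^2}$, which is nonnegative because $R_1(S)\le1$.
\end{proof}

The following lemma contains the choice of $\eta$.

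\begin{lemma}\label{L5}
Let $S$ be the nutrient profile of a saturated steady state. Let $A,B\in C^2([0,1])$ be nonnegative and satisfy the homogeneous boundary conditions. Suppose that $\sigma=A-B$ solves
\begin{equation}\label{sig}
-\cL\sigma-f_2(S)\sigma+c\,\sigma=\big(f_1(S)-f_2(S)\big)A
\end{equation}
with a continuous function $c>0$. Suppose also that
\begin{equation}\label{two}
\av{P_1A\sigma}\le0\le\av{P_2B\sigma},
\end{equation}
where $P_1,P_2>0$ are continuous and $P_1/P_2$ is nonincreasing. Then $\sigma\equiv0$.
\end{lemma}
\begin{proof}
Put $h=f_1(S)-f_2(S)$. Let $I$ be a connected component of $\{\sigma\ne0\}$ in $[0,1]$, and let $\phi=\sigma\mathbf 1_I\in H^1$. Then $\cE(\sigma,\phi)=\cE(\phi,\phi)$. Testing \eqref{sig} with $\phi$ and using $R_2(S)\le1$, we find
\begin{equation}\label{nodal}
\av{hA\phi}=\cE(\sigma,\phi)-\av{f_2(S)\phi^2}+\av{c\phi^2}\ge\av{c\phi^2}>0.
\end{equation}
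Since $A\ge0$, the interval $I$ contains a point at which $h$ has the same strict sign as $\sigma$. By Lemma \ref{L3}(i), $h$ crosses downward. So no component on which $\sigma<0$ lies to the left of one on which $\sigma>0$. In other words, $\sigma$ crosses downward, say at $x_0$.

Let $\rho=P_1/P_2$ and $\eta=\rho(x_0)>0$. Then $(\rho-\eta)\sigma\ge0$ everywhere, and \eqref{two} gives
\[
0\ge\av{P_1A\sigma}-\eta\av{P_2B\sigma}=\av{P_2A(\rho-\eta)\sigma}+\eta\av{P_2\sigma^2}\ge\eta\av{P_2\sigma^2}.
\]
Hence $\sigma\equiv0$.
\end{proof}

\begin{proposition}\label{P1}
If $E_*\preceq E$ are saturated steady states, then $E_*=E$.
\end{proposition}
\begin{proof}
If $(0,0)$ is saturated, then $\theta_1=\theta_2=0$, and by \eqref{upper} there is no other steady state. So we may assume that $E_*=(u_*,v_*)$ and $E=(u,v)$ are both nonzero. Put
\[
A=u-u_*\ge0,\qquad B=v_*-v\ge0,\qquad\sigma=A-B=S_*-S.
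\]
With $g_i$ from \eqref{g}, we have $f_i(S)-f_i(S_*)=-g_i\sigma$. Subtracting the steady state equations gives
\begin{equation}\label{AB}
-\cL A=f_1(S)A-g_1u_*\sigma,\qquad -\cL B=f_2(S)B+g_2v_*\sigma.
\end{equation}
Thus \eqref{sig} holds with $c=g_1u_*+g_2v_*>0$. Lemma \ref{L4} gives \eqref{two} with $P_i=\varphi_ig_i$, and $P_1/P_2$ is nonincreasing by Lemma \ref{L3}(ii). By Lemma \ref{L5}, $\sigma\equiv0$.

Now \eqref{sig} reads $(f_1(S)-f_2(S))A\equiv0$. Since $S$ is strictly decreasing, (F2) shows that the first factor is not identically zero. So $A$ vanishes somewhere. As $A\ge0$ and $-\cL A=f_1(S)A$, the strong maximum principle gives $A\equiv0$. Then also $B\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (i) and (ii)]
Lemma \ref{L2} with $\mathcal F=\emptyset$ shows that a saturated steady state exists. Let $E$ be any such state, and let $\omega$ be the limit set of any positive solution. Apply Lemma \ref{L2} with $\mathcal F=\{E\}$. By Proposition \ref{P1} we have $\underline E=\overline E$, so $\omega=\{E\}$. This proves both the uniqueness of $E$ and the convergence of $(u,v)$. Since $Z\to0$, the nutrient converges as well.
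\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (iii)]
The state $(\theta_1,0)$ is saturated exactly when $\cR_2\le1$, and $(0,\theta_2)$ is saturated exactly when $\cR_1\le1$. If both numbers exceed $1$, then $(0,0)$ is not saturated either. Every other nonnegative steady state is a coexistence state and is saturated. So all the claims except linear stability follow from (i).

Let $(S_*,u_*,v_*)$ be a coexistence state. In the variables $(Z,u,v)$ the linearization is block triangular, and the $Z$-block has negative spectrum. The other block is the linearization of \eqref{red}, which is competitive and irreducible. By the Krein--Rutman theorem, its eigenvalue $\Lambda$ of largest real part is real and has an eigenfunction $(A,-B)$ with $A,B>0$. Writing $\sigma=A-B$, and evaluating $f_i$ and $f_i'$ at $S_*$, we have
\[
\Lambda A=\cL A+f_1A-f_1'u_*\sigma,\qquad \Lambda B=\cL B+f_2B+f_2'v_*\sigma.
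\]
Suppose that $\Lambda\ge0$. Then \eqref{sig} holds with $S=S_*$ and $c=\Lambda+f_1'u_*+f_2'v_*$. Test the two equations with $A$ and $B$, and use $R_i(S_*)=1$. This gives \eqref{two} with $P_1=f_1'u_*$ and $P_2=f_2'v_*$. By Lemmas \ref{L3} and \ref{L5}, $\sigma\equiv0$. Then \eqref{sig} forces $f_1(S_*)\equiv f_2(S_*)$, contrary to (F2) and Lemma \ref{L1}. Hence $\Lambda<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The number $\cR_2$ is proportional to $m_2$, so $\cR_2\le1$ exactly on an interval $(0,\underline m]$. By comparison and uniqueness for \eqref{single}, $\theta_2$ is nondecreasing and continuous in $m_2$. Hence $\cR_1$ is nonincreasing and continuous, and it equals $R_1(z)>1$ for small $m_2$. Moreover $R_2(z-\theta_2)\le1$, so
\[
\cR_1\le\sup_{s>0}\frac{f_1(s)}{f_2(s)}=\frac{m_1}{m_2}\max\Big\{1,\frac{a_2}{a_1}\Big\}.
\]
Thus $\cR_1\le1$ exactly on an interval $[\overline m,\infty)$. Since $\theta_1>0$, Theorem \ref{T1}(iii) shows that the two intervals are disjoint. The rest follows from Theorem \ref{T1}.
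\end{proof}

\subsection{Global stability in the gradostat}
\begin{proof}[Proof of Theorem \ref{T2}]
The matrix $-\cL$ is irreducible, has nonpositive off-diagonal entries, and is symmetric and positive definite for the inner product $\av{\phi\psi}$. So the comparison principles and the Perron--Frobenius theorem apply, and the preceding proofs carry over with $k$ in place of $x$. Only four computations involve derivatives in $x$. Their replacements are as follows.

In Lemma \ref{L1}, summing the nutrient equations over the vessels $j>k$ gives
\[
D_k(S_k-S_{k+1})=\sum_{j>k}\big[\ell_jS_j+V_jf_1(S_j)u_j+V_jf_2(S_j)v_j\big],\qquad 1\le k<J.
\]
The right side is nonnegative, and it is positive if $(u,v)\ne(0,0)$.

In Lemma \ref{L3}, take $W_j=D_j(\varphi_{1,j+1}\varphi_{2,j}-\varphi_{1,j}\varphi_{2,j+1})$. Then $W_0=W_J=0$ and
\[
W_j-W_{j-1}=-V_j\big[k_1f_1(S_{*,j})-k_2f_2(S_{*,j})\big]\varphi_{1,j}\varphi_{2,j},
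\]
so again $W_j\le0$.

The inequality in \eqref{picone} follows, edge by edge, from $(a-b)(\xi^2/a-\zeta^2/b)\le(\xi-\zeta)^2$ for $a,b>0$.

In Lemma \ref{L5}, let $I$ be a maximal set of consecutive indices on which $\sigma$ has one strict sign. If $k\in I$ and its neighbor $j$ is not in $I$, then $\sigma_j\sigma_k\le0$. Hence $\cE(\sigma,\phi)\ge\cE(\phi,\phi)$, which is all that \eqref{nodal} requires.

Finally, since $J\ge2$, a strictly decreasing profile takes at least two values. So (F2) again excludes $f_1(S)\equiv f_2(S)$.
\end{proof}

\subsection{Multiple coexistence states in higher dimensions}
We start from a chain in which the nutrient profile is not monotone.

\begin{lemma}\label{L6}
There is a system \eqref{grad} with $J=3$, with $D_1,D_2,\ell_k,\beta_k>0$, and with Monod functions having $a_1=2$ and $a_2=1$, for which $\theta_1,\theta_2>0$ and both $(\theta_1,0)$ and $(0,\theta_2)$ are linearly stable for the reduced system.
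\end{lemma}
\begin{proof}
Start with $f_1(s)=3s/(2+s)$ and $f_2(s)=2s/(1+s)$, so that
\[
h(s):=f_1(s)-f_2(s)=\frac{s(s-1)}{(s+1)(s+2)}.
\]
For small $\kappa>0$ put
\[
z=\Big(\frac1{2\kappa},\,1-2\kappa,\,1-\kappa\Big),\qquad\varphi=(1,1,1),\qquad\psi=\Big(\frac12,\,1,\,1+\frac\kappa{12}\Big).
\]
The numbers $h_k=h(z_k)$ satisfy $h_1=1+O(\kappa)$, $h_2=-\kappa/3+O(\kappa^2)$ and $h_3=-\kappa/6+O(\kappa^2)$. Define $V_2=V_3=1$ and
\begin{gather*}
V_1=-\frac{h_2\psi_2+h_3\psi_3}{h_1\psi_1}=\kappa+O(\kappa^2),\qquad \ell_k=V_kf_1(z_k),\\
D_1=\frac{V_1h_1\psi_1}{\psi_2-\psi_1}=\kappa+O(\kappa^2),\qquad D_2=\frac{-h_3\psi_3}{\psi_3-\psi_2}=2+O(\kappa).
\end{gather*}
Substitution gives $-\cL\varphi=f_1(z)\varphi$ and $-\cL\psi=f_2(z)\psi$. Set $\beta_k=-V_k(\cL z)_k$. Then $\beta_1,\beta_3>0$ because $z_1,z_3>z_2$, and
\[
\beta_2=\ell_2z_2-D_1(z_1-z_2)-D_2(z_3-z_2)=\tfrac12+O(\kappa)>0.
\]

Evaluate $f_i$ and $f_i'$ at $z$, and put
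\[
w_k=V_kf_1'(z_k),\qquad r_k=\psi_k^2\,\frac{f_2'(z_k)}{f_1'(z_k)}=\frac{\psi_k^2}{3}\Big(\frac{2+z_k}{1+z_k}\Big)^2.
\]
Then $w_1=O(\kappa^3)$, both $w_2$ and $w_3$ equal $\frac23+O(\kappa)$, the $r_k$ are bounded, and $r_3-r_2=-\kappa/8+O(\kappa^2)$. Therefore
\[
\av{f_1'\varphi^3}\av{f_2'\psi^3}-\av{f_1'\varphi^2\psi}\av{f_2'\psi^2\varphi}
=\sum_{j<k}w_jw_k(r_k-r_j)(\psi_k-\psi_j)=-\frac{\kappa^2}{216}+O(\kappa^3).
\]
Fix $\kappa$ so that this is negative. After multiplying $\psi$ by a suitable positive constant, we then have
\begin{equation}\label{bist}
\av{f_1'\varphi^2(\varphi-\psi)}<0,\qquad\av{f_2'\psi^2(\psi-\varphi)}<0.
\end{equation}

Now replace $f_i$ by $k_if_i$. Bifurcation from a simple eigenvalue \cite{CR} gives, for small $\tau>0$, single-species equilibria $\theta_1=\tau\varphi+O(\tau^2)$ and $\theta_2=\tau\psi+O(\tau^2)$ at
\[
k_1=1+\tau\frac{\av{f_1'\varphi^3}}{\av{f_1\varphi^2}}+O(\tau^2),\qquad
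k_2=1+\tau\frac{\av{f_2'\psi^3}}{\av{f_2\psi^2}}+O(\tau^2).
\]
First-order perturbation of the simple eigenvalue \eqref{R} yields
\[
\cR_1=1+\tau\frac{\av{f_1'\varphi^2(\varphi-\psi)}}{\av{f_1\varphi^2}}+O(\tau^2),\qquad
\cR_2=1+\tau\frac{\av{f_2'\psi^2(\psi-\varphi)}}{\av{f_2\psi^2}}+O(\tau^2).
\]
By \eqref{bist}, both are less than $1$ for small $\tau$.

The Jacobian at $(\theta_1,0)$ is block triangular. With $S=z-\theta_1$, its diagonal blocks are $\cL+k_1f_1(S)-k_1f_1'(S)\theta_1$ and $\cL+k_2f_2(S)$. The first is negative definite because $\cL+k_1f_1(S)$ has principal eigenvalue zero. The second is negative definite because $\cR_2<1$. The same argument applies at $(0,\theta_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Place $N$ copies of the chain of Lemma \ref{L6} in a row, with exchange rate zero between different copies. This is a system \eqref{grad} with $J=3N$. Choosing one of the two stable states in each copy gives $2^N-2$ linearly stable equilibria $E$ in which both species are present. We show that they persist in a suitable domain.

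\emph{Step 1. The domain.} Choose smooth bounded domains $\Omega_k\subset\{b_k<x_1<b_k'\}$ of volume $V_k$, where $b_{k+1}=b_k'+1$. We require $\partial\Omega_k$ to contain flat discs in the two bounding hyperplanes, centered on the $x_1$-axis. Join $\Omega_k$ to $\Omega_{k+1}$ by a round cylinder about this axis. Its cross-section has measure $\ep D_k$ if $D_k>0$, and $\ep^2$ otherwise. Smooth the edges by adding sets of volume $o(\ep)$ inside the slabs $b_k'\le x_1\le b_{k+1}$. Call the resulting domain $\Omega^\ep$.

Fix smooth functions $\chi_k\ge0$ on $\partial\Omega_k$, supported away from the discs, with $\int\chi_k=1$. In \eqref{multi} take
\[
\Omega=\Omega^\ep,\qquad d=1/\ep,\qquad\gamma=\ep\sum_k\ell_k\chi_k,\qquad S^{\rm in}=\ep\sum_k\beta_k\chi_k.
\]
The associated bilinear form is
\[
\cE_\ep(\phi,\zeta)=\frac1\ep\int_{\Omega^\ep}\nabla\phi\cdot\nabla\zeta+\sum_k\ell_k\int_{\partial\Omega_k}\chi_k\phi\zeta.
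\]

\emph{Step 2. Averaging.} Let $\bar\phi\in\R^J$ be the vector of means of $\phi$ over the sets $\Omega_k$. For $\xi\in\R^J$, let $\hat\xi$ be the continuous function of $x_1$ that equals $\xi_k$ on $[b_k,b_k']$ and is affine in between. We claim that, uniformly over $\phi$ with $\cE_\ep(\phi,\phi)\le C$,
\begin{equation}\label{avg}
\|\phi-\bar\phi_k\|_{H^1(\Omega_k)}=O(\ep^{1/2}),\qquad\cE_\ep(\phi,\hat\xi)=\cE(\bar\phi,\xi)+o(1)\quad\text{as }\ep\to0.
\end{equation}
The first estimate is Poincar\'e's inequality. By the trace theorem it also holds in $L^r(\partial\Omega_k)$ for some $r>2$, and this handles the boundary terms of $\cE_\ep$.

A cylinder with $D_k>0$ contributes $D_k(\xi_{k+1}-\xi_k)$ times the difference of the means of $\phi$ over its two ends. By H\"older's inequality, these means differ from $\bar\phi_{k+1}$ and $\bar\phi_k$ by $O(\ep^{1/2-1/r})$. The rest of the support of $\nabla\hat\xi$ has volume $o(\ep)$, so it contributes $o(1)$ by the Cauchy--Schwarz inequality. This proves \eqref{avg}.

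Let $z_\ep$ be the harmonic function with $\partial_\nu z_\ep+\gamma z_\ep=S^{\rm in}$. Then $0<z_\ep\le M:=\max_k\beta_k/\ell_k$, so $\cE_\ep(z_\ep,z_\ep)$ is bounded. By \eqref{avg}, $z_\ep\to z_k$ in $L^2(\Omega_k)$.

For $K>0$, let $Q_\ep=(K-d\Delta)^{-1}$ with the boundary condition $\partial_\nu\phi+\gamma\phi=0$. If $0\le F\le KM$, then $0\le Q_\ep F\le M$, and $Q_\ep F$ has bounded energy. So \eqref{avg} gives, uniformly in such $F$,
\begin{equation}\label{res}
\overline{Q_\ep F}=(K-\cL)^{-1}\bar F+o(1).
\end{equation}

\emph{Step 3. Fixed points.} For $U=(u,v)$ put
\[
F(\zeta,U)=\big(Ku+uf_1(\zeta-u-v),\ Kv+vf_2(\zeta-u-v)\big).
\]
This map is $C^{1,1}$ on bounded sets. For large $K$ and $\zeta,u,v\in[0,M]$, each component is nondecreasing in its own density, and hence lies in $[0,KM]$.

Let $\mathcal J$ be the Jacobian of the reduced chain at $E$. Then $E=(K-\cL)^{-1}F(z,E)$, and
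\[
(K-\cL)^{-1}F_U(z,E)=I+(K-\cL)^{-1}\mathcal J=I+K^{-1}\mathcal J+O(K^{-2}).
\]
Since $E$ is linearly stable, $\mathcal J$ is strictly dissipative for some Euclidean norm $|\cdot|_*$. Fix $K$ so large that the displayed matrix has norm $\vartheta<1$. Consider the nonempty closed convex set
\[
\mathcal C=\Big\{U\in L^2(\Omega^\ep)^2:\ 0\le u,v\le M,\ \ |\bar U-E|_*\le\delta,\ \ \|U-\bar U_k\|_{L^2(\Omega_k)}\le\delta\ \text{ for all }k\Big\}
\]
and the compact continuous map $T_\ep U=Q_\ep F(z_\ep,U)$. For $U\in\mathcal C$, Taylor's formula at $E$ and \eqref{res} give
\[
|\overline{T_\ep U}-E|_*\le\vartheta\delta+C\delta^2+o(1),
\]
with $C$ independent of $\delta$ and $\ep$. The last condition in $\mathcal C$ holds for $T_\ep U$ by \eqref{avg} when $\ep$ is small. Choosing first $\delta$ and then $\ep$ small, we obtain $T_\ep\mathcal C\subset\mathcal C$. Schauder's theorem gives a fixed point $(u,v)$, which is a classical solution by elliptic regularity.

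For small $\delta$, neither $u$ nor $v$ vanishes identically. Both are then positive, since $\Omega^\ep$ is connected. As in Lemma \ref{L1}, $S=z_\ep-u-v$ is positive, so $(S,u,v)$ is a positive solution of \eqref{multi}. There are finitely many $E$, so one choice of $\delta$ and $\ep$ serves them all and makes the sets $\mathcal C$ disjoint.
\end{proof}

\begin{remark}
{\rm(1)} Uniqueness extends to unequal diffusion rates. Replace $\cL$ by $d_0\cL$, $d_1\cL$, $d_2\cL$ in the three equations of \eqref{model}, with constants $d_i>0$ and the same boundary conditions. If $(S,u,v)$ is a steady state, then $(S,d_1u/d_0,d_2v/d_0)$ is a steady state of \eqref{model} with growth rates $f_i/d_i$. For Monod functions with $a_1\ne a_2$, there is therefore at most one coexistence state for all $d_0,d_1,d_2$, and it exists exactly when each species can invade the other.

{\rm(2)} The constant $\eta$ in Lemma \ref{L5} depends on the pair of states being compared, and we do not claim that a single functional decreases along all orbits. Convergence relies on the order structure in Lemma \ref{L2}. Our results therefore do not determine the global dynamics for unequal diffusion rates, for species-dependent death rates, or for three or more species.
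\end{remark}

\end{document}
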